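# Convergent sequences in minimal groups beyond the abelian case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shakhmatov proved that every infinite minimal abelian group contains a non-trivial convergent sequence. Such groups are precompact, and we show that precompactness can replace commutativity. Every infinite precompact locally minimal group of weight $\kappa$ contains a homeomorphic copy of the $\sigma$-product in $2^\kappa$, and hence a convergent super-sequence of size $\kappa$. This is optimal, and it answers questions of Dikranjan and Shakhmatov. If the group is totally minimal, some super-sequence generates a dense subgroup. Without assuming precompactness, we prove that every infinite totally minimal metabelian group contains a non-trivial convergent sequence.

## 1. Introduction

Topological groups are Hausdorff, and completions are Raĭkov completions. A group is *(locally) precompact* if its completion is (locally) compact. Weight, character and tightness are denoted by $w,\chi,t$, and take infinite values.

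A group $G$ is *minimal* if it has no strictly coarser Hausdorff group topology. It is *totally minimal* if all its Hausdorff quotients are minimal. It is *locally minimal* if some neighbourhood of $1$ is not a neighbourhood of $1$ in any strictly coarser Hausdorff group topology. Minimal groups are locally minimal.

A *super-sequence* is a copy of the one-point compactification of an infinite discrete space. It *converges* to its non-isolated point, and it contains non-trivial convergent sequences. Let $\sigma_\kappa$ and $\Sigma_\kappa$ be the subspaces of the Cantor cube $2^\kappa$ consisting of the points of finite and of countable support, respectively. The points whose support has at most one element form a super-sequence of size $\kappa$ in $\sigma_\kappa$.

### Previously known results

Shakhmatov [Sh] proved that every infinite minimal abelian group has a non-trivial convergent sequence. He also constructed totally minimal free groups with no such sequences. The strongest later results that I know are due to Dikranjan and Shakhmatov [DS2]:

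* A non-discrete locally minimal group $G$ contains a super-sequence of size $\chi(G)$ if it is locally precompact and **abelian**, or precompact and **connected** (Section 7).
* Every infinite totally minimal **nilpotent** group has a non-trivial convergent sequence (Theorem 8.5).
* There is a locally precompact minimal nilpotent group of class 2 with no non-trivial convergent sequences (Theorem 8.3).

Whether an infinite precompact minimal group must contain even one non-trivial convergent sequence was left open. This was asked for countably compact groups in [DS1, Problem 23], and for nilpotent groups in [DS2, Question 14.6]. Countable compactness without minimality does not suffice [HMRS].

### New results

Call a locally compact group $K$ *pro-Lie* if every neighbourhood of $1$ contains a compact normal subgroup $L$ such that $K/L$ is a Lie group. Compact groups, locally compact abelian groups and connected locally compact groups are pro-Lie.

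**Theorem A.** *Let $G$ be an infinite precompact locally minimal group with completion $K$, and let $\kappa=w(G)$. There is a topological embedding*
$$e:2^\kappa\to K\qquad\text{with}\qquad e(0)=1,\quad e(\sigma_\kappa)\subseteq G.$$
*In particular, $G$ contains a super-sequence of size $\kappa$ converging to $1$.*

*More generally, this holds with $\kappa=\chi(G)$ for every non-discrete locally minimal group whose completion is locally compact and pro-Lie.*

Countably compact groups are precompact, so both questions above have positive answers. Minimal abelian groups and totally minimal nilpotent groups are also precompact, so Theorem A contains all the positive results listed above. Its conclusion is optimal in the following sense.

**Corollary.** *Let $\kappa$ be an infinite cardinal. A space embeds in every infinite precompact minimal group of weight $\kappa$ if and only if it embeds in $\sigma_\kappa$. It embeds in every infinite countably compact minimal group of weight $\kappa$ if and only if it embeds in $\Sigma_\kappa$.*

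**Theorem B.** *Let $G$ be an infinite precompact totally minimal group.*

1. *Some super-sequence in $G$ converging to $1$ generates a dense subgroup of $G$.*
2. *If $C$ is a closed subgroup of infinite index, some sequence in $G\setminus C$ converges to $1$.*

For compact groups, (1) is the theorem of Hofmann and Morris on suitable sets [HM1]. Suitable sets in minimal groups were studied in [DTT]. In (1), "totally minimal" cannot be weakened to "minimal" [DTT, Example 4.2.3].

The last two theorems do not assume that $G$ is locally precompact.

**Theorem C.** *Let $G$ be an infinite minimal group with a closed abelian normal subgroup $M$ such that $G/M$ is precompact and totally minimal. Then $G$ has a non-trivial convergent sequence. In particular, this holds for every infinite totally minimal group that is metabelian or, more generally, abelian-by-nilpotent.*

A group is *SIN* if it has a base at $1$ of conjugation-invariant sets. Abelian groups and precompact groups are SIN.

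**Theorem D.** *Every non-discrete locally minimal nilpotent SIN group $G$ contains a copy of $\sigma_{\chi(G)}$ and satisfies $t(G)=\chi(G)$.*

In particular, a precompact minimal nilpotent group of countable tightness is metrizable. This answers a question raised after Theorem 6.3 of [DS2]. Theorem D is proved by reduction to a minimal abelian subgroup. For abelian $G$, this kind of reduction is already used in [DHP].

### Results used

Besides standard facts about compact groups [HM2], we use the following.

* **Minimality criteria.** Let $G$ be a dense subgroup of $K$. If $G$ is locally minimal, there is a neighbourhood $V$ of $1$ in $K$ such that $G\cap P\ne1$ for every non-trivial closed normal subgroup $P\subseteq V$ of $K$ ([ACDD]; see [DS2, Theorem 2.6]). If $G$ is totally minimal, then $G\cap P$ is dense in $P$ for every closed normal subgroup $P$ of $K$, and the converse holds when $K$ is compact [DP].
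* **The Prodanov–Stoyanov theorem.** Minimal abelian groups are precompact [DPS, Theorem 2.7.7].
* **Hajnal's free set theorem** [Ha]. If $\kappa$ is uncountable and $f(\alpha)\subseteq\kappa\setminus\{\alpha\}$ is finite for each $\alpha<\kappa$, there is $I\subseteq\kappa$ of size $\kappa$ with $f(\alpha)\cap I=\emptyset$ for all $\alpha\in I$.

## 2. Families of normal subgroups converging to the identity

Shakhmatov obtains a convergent sequence in an infinite product by choosing one point from each factor [Sh, Lemma 2.5]. We construct a substitute for these factors in an arbitrary compact group. The construction is in the spirit of Douady's theorem that a profinite group has a generating set converging to $1$ (see [RZ, §2.4]).

Let $N$ be a compact group. A closed normal subgroup $L$ is *co-Lie* if $N/L$ is a Lie group, possibly finite. Every neighbourhood of $1$ contains a co-Lie subgroup, and $N=\varprojlim N/L$. We need two consequences of compactness.

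**(F1)** If an intersection of closed subgroups lies in a co-Lie subgroup $L$, then so does some finite subintersection.

Indeed, take an open neighbourhood of $1$ in $N/L$ containing no non-trivial subgroup. Some finite subintersection lies in its preimage, and hence in $L$.

**(F2)** If $(A_i)$ is a decreasing chain of closed subgroups and $B$ is closed, then $\bigcap_i(A_iB)=(\bigcap_iA_i)B$.

Indeed, if $x$ belongs to the left side, the non-empty compact sets $A_i\cap xB^{-1}$ have a common point.

Let $\Gamma$ be a group of topological automorphisms of $N$ containing the inner ones. A *$\Gamma$-subgroup* is a closed $\Gamma$-invariant subgroup. Assume that
$$\text{the co-Lie $\Gamma$-subgroups of $N$ have trivial intersection.}\tag{$*$}$$
Then we can recursively choose co-Lie $\Gamma$-subgroups $L_\alpha$, for $\alpha$ below some ordinal $\delta$, so that the groups
$$N_\alpha=\bigcap_{\beta<\alpha}L_\beta\qquad(\alpha\le\delta)$$
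decrease strictly from $N_0=N$ to $N_\delta=1$. Empty intersections are understood to be $N$.

**Lemma 1.** *There are non-trivial $\Gamma$-subgroups $P_\alpha$, $\alpha<\delta$, such that*

(a) *$P_\alpha N_{\alpha+1}=N_\alpha$ for every $\alpha<\delta$;*

(b) *each co-Lie subgroup of $N$ contains $P_\alpha$ for all but finitely many $\alpha$.*

*Proof.* For $\beta<\delta$, the subgroup $N_\beta L_\beta$ is co-Lie and contains $\bigcap_{\gamma<\beta}L_\gamma$. By (F1), there is a finite set $F_\beta\subseteq\beta$ with
$$\bigcap_{\gamma\in F_\beta}L_\gamma\subseteq N_\beta L_\beta.\tag{1}$$
Define recursively
$$E_\beta=\{\beta\}\cup\bigcup_{\gamma\in F_\beta}E_\gamma .$$
By induction, $E_\beta$ is a finite subset of $\beta+1$. Put
$$P_\alpha=\bigcap\{L_\beta:\beta<\delta,\ \alpha\notin E_\beta\}.$$
Thus $P_\alpha\subseteq L_\beta$ whenever $\alpha\notin E_\beta$. By (F1), every co-Lie subgroup contains a finite intersection of the groups $L_\beta$. This proves (b).

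To prove (a), fix $\alpha$, and for $\alpha<\beta\le\delta$ put
$$A_\beta=\bigcap\{L_\gamma:\gamma<\beta,\ \alpha\notin E_\gamma\}.$$
Then $A_{\alpha+1}=N_\alpha$, $A_\delta=P_\alpha$ and $N_\beta\subseteq A_\beta$. We show by induction on $\beta$ that $A_\beta N_{\alpha+1}=N_\alpha$. This is clear for $\beta=\alpha+1$, and limit steps follow from (F2).

Consider the step from $\beta$ to $\beta+1$. If $\alpha\in E_\beta$, then $A_{\beta+1}=A_\beta$. Otherwise $A_{\beta+1}=A_\beta\cap L_\beta$, and $\alpha\notin E_\gamma$ for every $\gamma\in F_\beta$. Hence (1) gives $N_\beta\subseteq A_\beta\subseteq N_\beta L_\beta$. By the modular law,
$$A_\beta=(A_\beta\cap L_\beta)N_\beta=A_{\beta+1}N_\beta .$$
As $N_\beta\subseteq N_{\alpha+1}$, we obtain $A_{\beta+1}N_{\alpha+1}=A_\beta N_{\alpha+1}=N_\alpha$.

This proves (a). Since $N_{\alpha+1}\ne N_\alpha$, it follows that $P_\alpha\neq1$. ∎

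**Proposition 2.** *Assume $(*)$, and suppose that $\kappa=w(N)$ is uncountable. Let $H$ be a subgroup of $N$ that meets every non-trivial $\Gamma$-subgroup non-trivially. Then there is an embedding $e:2^\kappa\to N$ with $e(0)=1$ and $e(\sigma_\kappa)\subseteq H$.*

*Proof.* Since $N$ embeds in $\prod_{\alpha<\delta}N/L_\alpha$, we have $\delta\ge\kappa$. For $\alpha<\kappa$, choose $1\ne g_\alpha\in H\cap P_\alpha$ and a co-Lie subgroup $B_\alpha$ with $g_\alpha\notin B_\alpha$. By Lemma 1(b), the set
$$f(\alpha)=\{\beta\in\kappa\setminus\{\alpha\}:g_\beta\notin B_\alpha\}$$
is finite. Hajnal's theorem gives $I\subseteq\kappa$ of size $\kappa$ such that $g_\beta\in B_\alpha$ for all distinct $\alpha,\beta\in I$.

For a co-Lie subgroup $L$, define $e_L:2^I\to N/L$ by
$$e_L(x)=\prod_{\alpha\in I}(g_\alpha L)^{x(\alpha)},$$
with the factors in increasing order of $\alpha$. Only finitely many $g_\alpha L$ are non-trivial, so $e_L$ is well defined and continuous. These maps are compatible with the quotient maps. They therefore define a continuous map $e:2^I\to\varprojlim N/L=N$.

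Clearly $e(0)=1$. If $x$ has finite support, then $e(x)$ is a finite product of elements $g_\alpha$, so $e(x)\in H$. Finally, $e(x)B_\alpha=(g_\alpha B_\alpha)^{x(\alpha)}$ for $\alpha\in I$, so $e(x)$ determines $x$. Thus $e$ is injective, and by compactness it is an embedding. ∎

## 3. Proof of Theorem A and its corollary

An infinite precompact group is non-discrete, and its weight equals its character. So it suffices to prove the more general statement. Put $\kappa=\chi(G)=\chi(K)$.

Suppose first that $\kappa=\omega$. Then $K$ has a compatible complete metric, and $G$ has no isolated points. Recursively choose closed balls $D_s$ in $K$, for $s\in2^{<\omega}$, with centres $c_s\in G$ and positive radii at most $2^{-|s|}$. We require that $c_\emptyset=1$, that $c_{s0}=c_s$, and that $D_{s0},D_{s1}$ are disjoint subsets of $D_s$. Let $e(x)$ be the unique point of $\bigcap_nD_{x|n}$. Then $e$ is an embedding with $e(0)=1$, and it sends each point of finite support to one of the centres.

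Now suppose that $\kappa>\omega$. Let $V$ be given by the local minimality criterion. Choose a compact normal subgroup $N\subseteq V$ of $K$ such that $K/N$ is a Lie group. Since $K/N$ is metrizable, $w(N)=\chi(N)=\kappa$.

Let $\Gamma$ consist of the automorphisms of $N$ induced by conjugation in $K$. If $L$ is a compact normal subgroup of $K$ with $K/L$ Lie, then $N\cap L$ is a co-Lie $\Gamma$-subgroup of $N$. So $(*)$ holds. Every $\Gamma$-subgroup is a closed normal subgroup of $K$ contained in $V$. Proposition 2 therefore applies to $H=G\cap N$. ∎

*Proof of the Corollary.* By Theorem A, $\sigma_\kappa$ embeds in every infinite precompact minimal group $G$ of weight $\kappa$. If $G$ is countably compact, it is sequentially closed in $K$. Each point of $\Sigma_\kappa$ is the limit of a sequence in $\sigma_\kappa$, so in this case $e(\Sigma_\kappa)\subseteq G$.

For the converses we use a standard example (compare [DS2, Example 6.4]). Let $F$ be the alternating group of order $60$. Consider the subgroups of $F^\kappa$ consisting of the elements of finite, respectively countable, support. The closed normal subgroups of $F^\kappa$ are its subproducts, so both subgroups are totally minimal. Both are precompact of weight $\kappa$, and the second is countably compact. An injection $F\to2^6$ sending $1$ to $0$, applied coordinatewise, embeds the first in $\sigma_\kappa$ and the second in $\Sigma_\kappa$. ∎

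## 4. Proof of Theorem B

Write $P^\circ$ for the identity component of a group $P$.

**Lemma 3.** *Let $K$ be a compact group, $P$ a closed normal subgroup, and $\pi:K\to K/L$ the quotient map by a co-Lie subgroup. There is a compact connected metrizable subgroup $Y\subseteq P$, normal in $K$, with $\pi(Y)=\pi(P)^\circ$.*

*Proof.* Since $\pi(P^\circ)=\pi(P)^\circ$, we may assume that $P$ is connected. Let $Z$ be the identity component of the centre of $P$. Let $\mathcal S$ be the set of closed connected normal subgroups of $P$ that are Lie groups with simple Lie algebra. By the structure theorem for compact connected groups [HM2, Theorem 9.24], $Z$ and the members of $\mathcal S$ generate a dense subgroup of $P$.

Distinct members of $\mathcal S$ commute, because their commutator subgroup is connected and lies in their finite intersection. The members not contained in $L$ give pairwise commuting simple subalgebras of the Lie algebra of $K/L$. Hence there are only finitely many of them. They are permuted by $K$, so their product $Y_1$ is a compact connected Lie group normal in $K$. We have $\pi(P)=\pi(Y_1)\pi(Z)$.

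The Pontryagin dual $X$ of $Z$ is discrete and torsion-free. The compact group $K$ acts on it continuously, and so with finite orbits. By Maschke's theorem, $X\otimes\mathbb Q$ is a semisimple $\mathbb Q[K]$-module. The annihilator $X_0$ of $Z\cap L$ is finitely generated and $K$-invariant. Choose a $K$-equivariant projection $p:X\otimes\mathbb Q\to X_0\otimes\mathbb Q$, and put $X_1=X\cap\ker p$.

Then $X/X_1$ is countable and torsion-free, and $X_0\cap X_1=0$. Hence the annihilator $Y_2\subseteq Z$ of $X_1$ is metrizable, connected and normal in $K$, and $Y_2(Z\cap L)=Z$. Take $Y=Y_1Y_2$. ∎

Let $G$ be as in Theorem B, with completion $K$. Apply Lemma 1 to $N=K$ and its group of inner automorphisms. Let $Y_\alpha$ be given by Lemma 3 for $P_\alpha$ and $L_\alpha$. Then
$$Y_\alpha(P_\alpha\cap L_\alpha)\ \text{is open in }P_\alpha,\qquad P_\alpha\cap L_\alpha\subseteq N_{\alpha+1}.\tag{2}$$
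By total minimality, $G\cap P_\alpha$ is dense in $P_\alpha$, and $G\cap Y_\alpha$ is dense in $Y_\alpha$.

*Proof of Theorem B(1).* Call a set *null* if every neighbourhood of $1$ contains all but finitely many of its points.

Every precompact metrizable group $H$ has a null set generating a dense subgroup. To see this, take a decreasing base $(U_n)$ at $1$ with $U_0=H$, and finite sets $T_n\subseteq U_n$ with $U_n\subseteq T_nU_{n+1}$. Then $H=T_0\cdots T_nU_{n+1}$ for all $n$, so $\bigcup_nT_n$ is as required.

Take such a set for $G\cap Y_\alpha$. Add finitely many points of $G\cap P_\alpha$ representing the cosets of the open subgroup in (2). This gives a null set $S_\alpha\subseteq G\cap P_\alpha$. By (2) and Lemma 1(a),
$$N_{\alpha+1}\overline{\langle S_\alpha\rangle}=N_\alpha ,$$
where the closure is taken in $K$.

The set $S=\bigcup_\alpha S_\alpha$ is null by Lemma 1(b). Induction on $\alpha$, with (F2) at limits, gives $N_\alpha\overline{\langle S\rangle}=K$ for all $\alpha\le\delta$. Taking $\alpha=\delta$ shows that $\langle S\rangle$ is dense. The union of $S$ with the super-sequence from Theorem A is the required super-sequence. ∎

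*Proof of Theorem B(2).* Let $C$ be a closed subgroup of $G$ such that no sequence in $G\setminus C$ converges to $1$. We show that $C$ has finite index. Let $D$ be its closure in $K$.

By Lemma 1(b), $G\cap P_\alpha\subseteq C$ for all but finitely many $\alpha$. For these $\alpha$ we have $P_\alpha\subseteq D$, and so $N_\alpha D=N_{\alpha+1}D$.

For every $\alpha$, the subgroup $C\cap Y_\alpha$ is open in $G\cap Y_\alpha$, because the latter is metrizable. Its closure is therefore open in the connected group $Y_\alpha$, so $Y_\alpha\subseteq D$. By (2) and Lemma 1(a), $N_{\alpha+1}D$ has finite index in $N_\alpha D$.

Thus the chain $(N_\alpha D)_{\alpha\le\delta}$, which runs from $K$ to $D$, has finitely many proper successor steps, each of finite index. It is continuous at limits by (F2). Hence $D$ has finite index in $K$, and $C=D\cap G$ has finite index in $G$. ∎

## 5. Proof of Theorem C

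### Coarsening along a normal subgroup

Let $A$ be a normal subgroup of a topological group $(G,\tau)$. Call a group topology $\mu$ on $A$ *invariant* if it has a base $\mathcal V$ at $1$ consisting of sets invariant under conjugation by $G$.

Consider the sets $WV$, where $W$ is a $\tau$-neighbourhood of $1$ and $V\in\mathcal V$. Since $WV=VW$, they form a base at $1$ for a group topology $\tau_\mu\subseteq\tau$, which need not be Hausdorff. The next lemma is standard in the theory of minimal groups. The idea of part (b) goes back to Prodanov (see [DPS]).

**Lemma 4.** *Let $\mu$ be a Hausdorff invariant topology on $A$.*

(a) *If $A$ is closed and $\mu\subseteq\tau|_A$, then $\tau_\mu$ is Hausdorff and induces $\mu$ on $A$. So if $G$ is minimal, then $\mu=\tau|_A$.*

(b) *If $G$ is minimal and $W_0\cap V_0=\{1\}$ for some $\tau$-neighbourhood $W_0$ of $1$ and some $V_0\in\mathcal V$, then $\mu$ is discrete.*

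*Proof.* (a) We have $WV\cap A=(W\cap A)V$. This set contains $V$, and lies in $V^2$ when $W$ is small enough. So $\tau_\mu$ induces $\mu$. Moreover, $\bigcap WV\subseteq\bigcap WA=A$. Hence $\bigcap WV=\{1\}$.

(b) Choose $W_1,V_1$ with $W_1^{-1}W_1\subseteq W_0$ and $V_1V_1^{-1}\subseteq V_0$. Each element of $W_1V_1$ has a unique factorization $wv$ with $w\in W_1$ and $v\in V_1$. If this element lies in every $WV$, uniqueness forces $w=v=1$. So $\tau_\mu$ is Hausdorff, and therefore equals $\tau$. Then some $V\in\mathcal V$ lies in $W_0\cap V_0=\{1\}$. ∎

### The main assertion

Let $G$ be minimal, let $M$ be a closed abelian normal subgroup, and let $Q=G/M$ be precompact and totally minimal. **Assume that $G$ has no non-trivial convergent sequences.** We prove that $G$ is finite.

Write $M$ additively. Conjugation gives a continuous action $Q\times M\to M$. Its submodules are the normal subgroups of $G$ contained in $M$.

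**Step 1.** *All orbits in $M$ are finite, and $M$ has a base at $0$ of symmetric invariant sets.*

If the stabilizer of $m$ had infinite index, Theorem B(2) would give $q_n\to1$ in $Q$ with $q_nm\ne m$. Then $q_nm\to m$ would be a non-trivial convergent sequence.

Given a neighbourhood $U$ of $0$, choose neighbourhoods $O$ of $1$ in $Q$ and $V$ of $0$ in $M$ with $OV\subseteq U$ and $V=-V$. Write $Q=OF$ with $F$ finite. Then $Q\cdot\bigcap_{f\in F}f^{-1}V$ is a symmetric invariant neighbourhood of $0$ contained in $U$.

**Step 2.** *Let $A$ be a submodule on which $Q$ induces a finite automorphism group $\Phi$. Let $R\subseteq\operatorname{End}(A)$ be the ring generated by $\Phi$. Suppose that $\sum_{\varphi\in\Phi}\varphi rA$ has finite index in $A$ for every non-zero $r\in R$. Then $A$ is finite.*

We first show that $A$ is precompact. Suppose not. Choose a symmetric invariant neighbourhood $U$ of $0$ in $A$ such that $A$ is not covered by finitely many translates of
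$$U_*=U+\dots+U\qquad(2|\Phi|\text{ summands}).$$

*Claim.* For all finite sets $F\subseteq A$ and $R'\subseteq R\setminus\{0\}$, there is $x\in A$ with $rx\notin F+U$ for all $r\in R'$.

Otherwise the finitely many sets $r^{-1}(f+U)$, for $r\in R'$ and $f\in F$, cover $A$. Being abelian, $A$ carries a translation-invariant finitely additive probability measure defined on all subsets. One of these sets, say $B=r^{-1}(f+U)$, has positive measure. A maximal disjoint family of translates of $B$ is then finite, so $A=T+B-B$ for some finite $T$. Hence $rA\subseteq rT+U+U$. It follows that finitely many translates of $U_*$ cover $\sum_\varphi\varphi rA$, and therefore finitely many cover $A$. This contradiction proves the claim.

We now build a topology from a sequence, in the manner of [PZ]. Let $R_n$ be the finite set of sums of at most $2^n$ elements of $\Phi\cup(-\Phi)$, including the empty sum. Using the claim, choose $x_n\in A$ recursively so that
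$$rx_n\notin U+\sum_{i<n}R_ix_i\qquad\text{for all }r\in R_n\setminus\{0\}.$$
Considering the last non-zero coefficient, we see that
$$\text{a finite sum }\textstyle\sum_n r_nx_n\text{ with }r_n\in R_n\text{ lies in }U\text{ only if all }r_n=0.\tag{3}$$

Let $V_k$ be the set of finite sums $\sum_{n\ge k}r_nx_n$ with $r_n\in R_{n-k}$. These sets are symmetric and invariant, and $V_{k+1}+V_{k+1}\subseteq V_k$. By (3), $V_0\cap U=\{0\}$ and $0\ne x_k\in V_k$.

If $z\in\bigcap_kV_k$, then for some $k$ it has one representation using only indices below $k$, and another using only indices at least $k$. Applying (3) to their difference gives $z=0$. Thus the sets $V_k$ define a non-discrete Hausdorff invariant topology on $A$. This contradicts Lemma 4(b), so $A$ is precompact.

Let $H$ be the closure of $A$ in $M$, and let $N$ be the compact completion of $H$. The action of $Q$ on $H$ still factors through $\Phi$, and it extends to $N$. Since $\Phi$ is finite, $(*)$ holds for $\Gamma=\Phi$.

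Suppose that a $\Phi$-subgroup $P$ of $N$ satisfies $P\cap H=0$. The injection $H\to N/P$ induces a coarser Hausdorff invariant topology on $H$. By Lemma 4(a), this injection is a topological embedding. Uniqueness of completions shows that $N\to N/P$ is an isomorphism, so $P=0$.

If $N$ were non-metrizable, Proposition 2 would now give a non-trivial convergent sequence in $H$. So $H$ is metrizable. Having no such sequences, it is discrete. A discrete precompact group is finite, which completes Step 2.

**Step 3.** *Every non-zero submodule of $M$ contains a finite simple submodule. Each isomorphism type occurs for only finitely many simple submodules.*

By Step 1, a cyclic submodule is a finitely generated abelian group on which $Q$ acts through a finite group. If it is infinite, it contains a non-zero torsion-free submodule. Choose such a submodule $A$ of least rank. Every non-zero submodule of $A$ has finite index in $A$. So Step 2 says that $A$ is finite, a contradiction. Hence cyclic submodules are finite, which proves the first assertion.

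Let $T$ be a simple submodule, and let $A$ be the sum of all submodules isomorphic to $T$. Then $Q$ acts on $A$ through a finite group $\Phi$. A non-zero element $r$ of the corresponding ring $R$ acts non-trivially on every copy $T'$ of $T$. By simplicity, $\sum_\varphi\varphi rT'=T'$. Hence $\sum_\varphi\varphi rA=A$, and $A$ is finite by Step 2.

**Step 4.** *A closed submodule $A$ with at most countably many simple submodules is discrete.*

By Step 1, choose symmetric invariant neighbourhoods $U_n$ of $0$ in $A$, with $U_{n+1}+U_{n+1}\subseteq U_n$, such that no simple submodule lies in all of them. Their intersection is a submodule, so it is zero by Step 3. By Lemma 4(a), the sets $U_n$ form a base at $0$ in $A$. So $A$ is metrizable, and therefore discrete.

**Step 5.** *$M$ has only finitely many simple submodules.*

Otherwise, by Step 3, there are pairwise non-isomorphic finite simple submodules $T_n$, $n\in\omega$. Let $H_n$ be the kernel of the action of $Q$ on $T_0+\dots+T_n$. This is an open normal subgroup of finite index. Put $H=\bigcap_nH_n$. Since $Q/H$ is minimal, the subgroups $H_n/H$ form a base at its identity.

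Let $A$ be the closed submodule of points fixed by $H$. It contains every $T_n$. The kernel of the action on any simple submodule of $A$ is open and contains $H$, so it contains some $H_n$. The finite groups $Q/H_n$ have only countably many finite modules altogether, up to isomorphism. By Steps 3 and 4, $A$ is discrete.

On the other hand, the sum of the $T_n$ is direct. So the submodules $\bigoplus_{n\ge k}T_n$ define a non-discrete Hausdorff invariant topology on $A$. This contradicts Lemma 4(a).

**Conclusion.** By Steps 4 and 5, $M$ is discrete. So $G\to Q$ is a local homeomorphism, and $Q$ has no non-trivial convergent sequences. By Theorem A, $Q$ is finite. The Bohr topology of the discrete abelian group $M$ is then a Hausdorff invariant topology. It is precompact, and it is discrete by Lemma 4(a). Hence $M$ is finite, and so is $G$. ∎

### The last assertion

Recall why totally minimal nilpotent groups are precompact. The centre is minimal by Lemma 4(a), so it is precompact by the Prodanov–Stoyanov theorem. The quotient by the centre is precompact by induction on the nilpotency class, and precompactness is preserved by extensions.

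Now let $G$ be infinite and totally minimal, with an abelian normal subgroup whose quotient is nilpotent. The closure $M$ of this subgroup is abelian. The group $G/M$ is totally minimal and nilpotent, and hence precompact. So the main assertion applies. ∎

## 6. Proof of Theorem D

Put $\kappa=\chi(G)$. If $\kappa=\omega$, the construction with balls in Section 3 applies, and $t(G)=\omega$. So assume that $\kappa>\omega$.

Let $U$ witness the local minimality of $(G,\tau)$. Choose symmetric invariant neighbourhoods $U_n$ of $1$ with $U_0\subseteq U$ and $U_{n+1}^2\subseteq U_n$. Put
$$A=Z(G)\cap\bigcap_nU_n .$$
This is a closed central subgroup.

*The group $A$ is minimal.* Let $\mu\subseteq\tau|_A$ be a Hausdorff group topology. It is invariant because $A$ is central. By Lemma 4(a), $\tau_\mu$ is Hausdorff and induces $\mu$. Since $U_1A\subseteq U$, the set $U$ is a $\tau_\mu$-neighbourhood of $1$. Hence $\tau_\mu=\tau$, and $\mu=\tau|_A$.

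*We have $\chi(A)=\kappa$.* Choose a family $\mathcal U$ of at most $\chi(A)$ symmetric invariant neighbourhoods of $1$ in $G$ that includes all the $U_n$ and whose traces form a base at $1$ in $A$. Enlarge it, without exceeding this cardinality, so that it is closed under finite intersections and each member contains the square of a member.

Then $\bigcap\mathcal U$ is a normal subgroup meeting $Z(G)$ trivially. As $G$ is nilpotent, this subgroup is trivial. So $\mathcal U$ defines a coarser Hausdorff group topology in which $U$ is a neighbourhood of $1$. This topology must be $\tau$, which gives $\kappa\le\chi(A)$. The reverse inequality is clear.

Thus $A$ is an infinite minimal abelian group. It is precompact, and $w(A)=\kappa$. By Theorem A, it contains a copy of $\sigma_\kappa$. Finally, every minimal abelian group has tightness equal to its weight [DS2, Corollary 4.3(iii)]. Therefore
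$$\kappa=t(A)\le t(G)\le\chi(G)=\kappa.\qquad∎$$
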